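\documentclass[english,a4paper,reqno]{smfart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage}
\usepackage{smfthm}
\usepackage[english]{babel}
\providecommand{\R}{\mathbb{R}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\PP}{\mathbb{P}}
\providecommand{\wb}{\mathbb{W}}
\providecommand{\w}{\wedge}
\providecommand{\ov}{\overline}
\providecommand{\wh}{\widehat}
\providecommand{\vol}{\mathop{\mathrm{Vol}}\nolimits}
\providecommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newtheorem*{theoA}{Theorem A}\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}\newtheorem*{theoD}{Theorem D}

\begin{document}
\frontmatter
\title{The Levi problem and the Schwarz lemma for cycle spaces of twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of $1$-cycles of the twistor space of a compact hyperk\"ahler manifold of any dimension is holomorphically convex. Its Remmert reduction forgets exactly the motion of the curves lying in the fibres of the Calabi family.
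For a compact quaternionic K\"ahler manifold of negative scalar curvature, we prove that the whole $1$-cycle space has a bounded plurisubharmonic exhaustion, and that the spaces of rational curves are holomorphically convex, with taut and Kobayashi hyperbolic reductions.
We also obtain a sharp Schwarz lemma for families of twistor lines, whose equality case characterises quaternionic hyperbolic geometry.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\section{Introduction}

Let $(M,g)$ be a compact quaternionic K\"ahler manifold of dimension $4n$ and scalar curvature $s$, and let $\T$ be its twistor space. If $s>0$, then $\T$ is K\"ahler and the components of its space $C_1(\T)$ of $1$-cycles are compact. If $s\leq 0$, compactness fails. Campana \cite{Cam} used this failure to produce entire curves in hyperk\"ahler manifolds.

Deschamps, Le Du and Mourougane \cite{DLM} proposed convexity as a replacement. They showed that for $s\leq0$ the volume is a plurisubharmonic exhaustion of $C_1(\T)$. In the hyperk\"ahler case the underlying positivity goes back to Kaledin and Verbitsky \cite{KV}. A space with such an exhaustion need not have any non-constant holomorphic function, so this raises a Levi problem. Verbitsky \cite{Ver} solved it for rational curves in the twistor space of a $K3$ surface, where the space turns out to be Stein. In higher dimension the volume is not strictly plurisubharmonic: curves can move in compact families inside the fibres of the Calabi family. The cycles that contain such curves form a non-compact set, so that the theorems of Grauert and Narasimhan do not apply.

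Call an irreducible curve of $\T$ \textit{horizontal} if it is tangent to the horizontal distribution, and \textit{transverse} otherwise. Every cycle is the sum $c=c^t+c^h$ of its transverse and horizontal parts. In a Calabi family $\T\to\PP^1$, the horizontal curves are the curves contained in fibres.

\begin{theoA}(theorem~\ref{hk})
Let $\T$ be the twistor space of a compact hyperk\"ahler manifold. Then $C_1(\T)$ is holomorphically convex. The fibres of its Remmert reduction are the connected components of the sets of cycles with a given transverse part.
\end{theoA}

In particular, global holomorphic functions on the cycle space separate the holomorphic sections of the Calabi family.

For a flat torus, the space of twistor lines is a quotient of $\C^{4n}$. Negative scalar curvature produces the opposite behaviour, although the volume is a plurisubharmonic exhaustion in both cases.

\begin{theoB}(theorem~\ref{bounded} and corollary~\ref{liouville})
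Let $M$ be a compact quaternionic K\"ahler manifold with $s<0$, scaled so that $s=-4n(n+2)$. Then $-\vol^{-1/3}$ is a bounded plurisubharmonic exhaustion of $C_1(\T)$. In an analytic family of cycles parametrised by a connected quasi-projective manifold, the transverse part is constant.
\end{theoB}

\begin{theoC}(theorem~\ref{negative})
Let $M$ be a compact quaternionic K\"ahler manifold with $s<0$. Let $Y\subset C_1(\T)$ be a closed analytic subset whose cycles have only rational or elliptic components, for example the irreducible component of the twistor lines. Then $Y$ is holomorphically convex, and the fibres of its Remmert reduction are as in theorem~A. The reduction is a hyperconvex, taut and Kobayashi hyperbolic Stein space.
\end{theoC}

When $M$ is locally symmetric, $\T$ is a quotient of a flag domain. For the deformations of the base cycle of a flag domain, the Stein property and hyperbolicity are known from the work of Burns, Halverscheid and Hind \cite{BHH}, Fels and Huckleberry \cite{FH}, and Huckleberry \cite{Huck}, which relies on the transitive group. Theorem~C uses no symmetry and no sign of the sectional curvature, and it covers rational curves of every degree.

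These results rest on a differential inequality for the area $A(c)$ of the projection of a cycle $c$ to $M$. The inequality needs no compactness, and it is optimal.

\begin{theoD}(theorems~\ref{angle} and~\ref{schwarz})
Let $M$ be a quaternionic K\"ahler manifold with $s=-4n(n+2)$. On the component of the twistor lines, the function
$$\rho=\arctan\sqrt{A/4\pi}$$
is plurisubharmonic. If an analytic family of cycles over the strip $\{|\im t|<\pi/2\}$ restricts on the real axis to the twistor lines over a path $m:\R\to M$, then $|m'|\leq1$. If equality is attained in every tangent direction of $M$, then $M$ is locally isometric to quaternionic hyperbolic space. For $n=1$, equality at one point of one family is enough.
\end{theoD}

So $\rho$ plays the role of the radius function of a Grauert tube \cite{LS}, and the radius is at most $\pi/2$.

Two questions are not settled here. For $s<0$ we do not prove holomorphic convexity for curves of genus at least two (see remark~\ref{genus}). Nor do we decide whether a compact quaternionic K\"ahler manifold with $s<0$ must be locally symmetric.

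Section~\ref{prel} fixes the notation and states the results that we quote. In section~\ref{comp} we show that the Levi form of the volume controls both its own gradient and the gradients of certain holomorphic functions, obtained by integrating the contact form over the cycles. Section~\ref{calabi} builds the Remmert reduction from these functions and proves theorem~A. Section~\ref{qk} treats negative scalar curvature.

\section{Preliminaries on twistor constructions}\label{prel}

\subsection{Constructions on a quaternionic K\"ahler manifold}

Throughout, $(M,g,D)$ is a connected quaternionic K\"ahler manifold of dimension $4n$, where $D\subset\mathrm{End}(TM)$ is the parallel bundle of rank three. For $n=1$ this means that $g$ is Einstein and anti-self-dual. Hyperk\"ahler manifolds are included. We set
$$\nu=\frac{s}{4n(n+2)}\qquad\textrm{and always assume}\qquad \nu\leq0.$$

On the $SO(3)$-bundle of quaternionic frames $(I_1,I_2,I_3)$ of $D$, consider the forms $\omega_a=g(I_a\cdot,\cdot)$ and the connection forms $\alpha_a$ defined by $\nabla I_a=\alpha_b\otimes I_c-\alpha_c\otimes I_b$. Here $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. The structure equations (see \cite[chapter 14]{Bes}) read
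\begin{equation}\label{structure}
d\omega_a=\alpha_b\w\omega_c-\alpha_c\w\omega_b,\qquad d\alpha_a=\alpha_b\w\alpha_c+\nu\,\omega_a .
\end{equation}

The twistor space $\pi:\T\to M$ is the bundle of the structures $I_1$. Put
$$\theta=\alpha_2+i\alpha_3,\qquad\Omega=\omega_2+i\omega_3,\qquad
\omega_v=\frac i2\,\theta\w\ov\theta,\qquad\omega_h=\omega_1 .$$
The complex structure of $\T$ is $I_1$ on horizontal vectors and makes $\theta$ a $(1,0)$-form. It is integrable \cite{Sal}. The forms $\omega_v$ and $\omega_h$ descend to semi-positive $(1,1)$-forms on $\T$, and
$$\wb=\omega_v+\omega_h$$
is the natural Hermitian form, with twistor lines $\pi^{-1}(m)$ of area $4\pi$.

The forms $\theta$ and $\Omega$ descend to forms of type $(1,0)$ and $(2,0)$ with values in the vertical line bundle $L$. This bundle has the unitary connection $d-i\alpha_1$, and (\ref{structure}) gives
\begin{equation}\label{dtheta}
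d\theta=i\alpha_1\w\theta+\nu\,\Omega,\qquad
d\Omega=i\alpha_1\w\Omega-i\theta\w\omega_h,\qquad
d\alpha_1=\omega_v+\nu\,\omega_h .
\end{equation}
Hence $L$ is a holomorphic line bundle, $\theta$ is a holomorphic $L$-valued form, and $\omega_v+\nu\omega_h$ represents $2\pi c_1(L)$.

For $X,X'\in TM$, the vectors $I_2X$ and $I_3X$ are orthogonal and of length $|X|$. Therefore
\begin{equation}\label{omega}
|\Omega(X,X')|\leq|X|\,|X'| .
\end{equation}
If $X\neq0$, equality holds exactly when $X'$ lies in the span of $I_2X$ and $I_3X$.

\subsection{Constructions on the cycle space}

Let $C_1(\T)$ be the Barlet space of non-zero compact effective $1$-cycles. It is a reduced complex space. We write $|c|$ for the support of a cycle $c$, and we set
$$A(c)=\int_c\omega_h,\qquad V(c)=\int_c\omega_v,\qquad \vol=A+V,\qquad\delta(c)=2\pi\,c_1(L)\cdot c .$$
The function $\delta$ is locally constant, and
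\begin{equation}\label{degree}
V=\delta+|\nu|A .
\end{equation}
An irreducible curve $\gamma$ is horizontal if and only if $V(\gamma)=0$. The measure $\mu_c=\omega_v\w[c]$ depends only on the transverse part $c^t$, and it determines $c^t$.

A continuous function $\psi$ on a complex space is \textit{strongly plurisubharmonic} at a point if $\psi-\eta|e|^2$ is plurisubharmonic near that point, for some local embedding $e$ in $\C^k$ and some $\eta>0$. A Stein space is \textit{hyperconvex} if it has a continuous plurisubharmonic function $u<0$ such that all the sets $\{u\leq-\varepsilon\}$, $\varepsilon>0$, are compact. We use the following classical results.

\begin{enumerate}
\item[(F1)] The integral of a continuous $(1,1)$-form and the support depend continuously on the cycle. The graph $\{(c,x):x\in|c|\}$ is analytic and proper over $C_1(\T)$. If $\T$ is compact, the sets $\{\vol\leq R\}$ are compact, and $\vol\geq v_0$ for some $v_0>0$. See \cite{BM}.
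\item[(F2)] If $\xi$ is a smooth $d''$-closed $(1,1)$-form on an open set $O\subset\T$, then $c\mapsto\int_c\xi$ is holomorphic on the open set of cycles supported in $O$ \cite{BV}.
\item[(F3)] A continuous function on a complex space is plurisubharmonic if its pull-back to every holomorphic disc is subharmonic. A complex space with a continuous strongly plurisubharmonic exhaustion is Stein \cite{FN}.
\item[(F4)] Consider a proper equivalence relation on a reduced complex space. Suppose that each class has a saturated open neighbourhood on which the invariant holomorphic functions separate the classes. Then the quotient, with the sheaf of invariant holomorphic functions, is a complex space \cite{Car}.
\end{enumerate}

\section{Computations along families of cycles}\label{comp}

\subsection{Computations of $d'\omega_h$ and $id'd''\omega_h$}

The next formulae are those of \cite{KV,DLM}, in a form adapted to our use.

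\begin{lemm}\label{hessian}
We have
$$d'\omega_h=-\frac i2\,\ov\theta\w\Omega,\qquad id'd''\omega_h=\omega_v\w\omega_h+\frac{|\nu|}2\,\Omega\w\ov\Omega .$$
\end{lemm}

\begin{proof}
By (\ref{structure}), $d\omega_h=-\frac i2\ov\theta\w\Omega+\frac i2\theta\w\ov\Omega$. The two terms have types $(2,1)$ and $(1,2)$. By (\ref{dtheta}), the differential of the second term is
$$\frac i2\big(\nu\,\Omega\w\ov\Omega-i\,\theta\w\ov\theta\w\omega_h\big)=\frac{i\nu}2\,\Omega\w\ov\Omega-i\,\omega_v\w\omega_h .$$
Multiplying by $i$ gives the result.
\end{proof}

\subsection{Computation of the derivatives of the area}\label{families}

Let $(c_t)$ be an analytic family of cycles over a disc $\Delta$, which we may shrink. Resolve the irreducible components of its graph, repeated according to their multiplicities. This gives a smooth, possibly disconnected, surface $S$, a proper map $p:S\to\Delta$, and a holomorphic map $F:S\to\T$. Outside a discrete set of values of $t$, the map $p$ is a submersion along $S_t=p^{-1}(t)$, the map $F$ is finite on $S_t$, and $c_t=F_\star[S_t]$.

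We only compute at such values of $t$. This is enough to prove subharmonicity, because a continuous function that is subharmonic outside a discrete set is subharmonic.

In local coordinates $(\zeta,t)$ on $S$ and a unitary frame of $L$, write
$$F^\star\theta=a\,d\zeta+b\,dt,\qquad F^\star\Omega=w\,d\zeta\w dt .$$
Let $X$ and $X'$ be the images in $TM$ of $\partial/\partial\,\mathrm{Re}\,\zeta$ and $\partial/\partial\,\mathrm{Re}\,t$. With complex numbers acting on $TM$ through $I_1$, set
$$N=aX'-bX .$$
Then $w=\Omega(X,X')$ and $aw=\Omega(X,N)$. With $d\lambda=\frac i2d\zeta\w d\ov\zeta$, we have
$$A=\int_{S_t}|X|^2d\lambda,\qquad V=\int_{S_t}|a|^2d\lambda,$$
and we define
$$P=\int_{S_t}|N|^2d\lambda,\qquad Q=\int_{S_t}|w|^2d\lambda .$$
The subscripts $t$ and $\bar t$ on functions denote complex derivatives.

\begin{prop}\label{main}
We have
\begin{equation}\label{levi}
A_t=\int_{S_t}\ov a\,w\,d\lambda,\qquad A_{t\bar t}=\frac12P+|\nu|\,Q,
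\end{equation}
and
\begin{equation}\label{cs}
|A_t|^2\leq VQ,\qquad |A_t|^2\leq AP .
\end{equation}
\end{prop}

\begin{proof}
Integration along the fibres of $p$ commutes with $d'$ and $d''$. The part of $F^\star d'\omega_h$ that contributes to the fibre integral is $\ov a w\,d\lambda\w dt$. Moreover
$$F^\star(\omega_v\w\omega_h)=|N|^2\,d\lambda\w\tfrac i2dt\w d\bar t,\qquad
F^\star(\Omega\w\ov\Omega)=4|w|^2\,d\lambda\w\tfrac i2dt\w d\bar t .$$
So (\ref{levi}) follows from lemma~\ref{hessian}. The first inequality of (\ref{cs}) is the Cauchy--Schwarz inequality. For the second, (\ref{omega}) gives $|aw|\leq|X|\,|N|$, and we apply Cauchy--Schwarz again.
\end{proof}

By (\ref{degree}), we have $\vol_{t\bar t}=(1+|\nu|)A_{t\bar t}\geq0$, as in \cite{DLM}. The inequalities (\ref{cs}) give more.

\begin{theo}\label{angle}
On the part of $C_1(\T)$ where $\delta>0$, the function
$$\rho=\frac1{\sqrt{|\nu|}}\arctan\sqrt{\frac{|\nu|A}{\delta}}\quad\textrm{if }\nu<0,\qquad\qquad
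\rho=\sqrt{\frac A\delta}\quad\textrm{if }\nu=0,$$
is continuous and plurisubharmonic.
\end{theo}

\begin{proof}
We test on discs. Write $\rho=\varphi(A)$. In both cases $\varphi'(A)=\sqrt\delta/(2V\sqrt A)$, where $V=\delta+|\nu|A>0$. Where $A>0$, we get
\begin{equation}\label{defect}
\frac{\rho_{t\bar t}}{\varphi'(A)}=\frac12\Big(P-\frac{|A_t|^2}{A}\Big)+|\nu|\Big(Q-\frac{|A_t|^2}{V}\Big)\geq0 .
\end{equation}
Where $A=0$, the sub-mean inequality holds because $\rho\geq0$.
\end{proof}

\subsection{Traces of the contact form}

A \textit{box} is a polydisc $B=\Delta\times B'\subset\T$, with coordinates $(z,x)\in\C\times\C^{2n}$ and a holomorphic frame of $L$, all defined near the compact set $\ov B$. In this frame, $\theta$ becomes a holomorphic $1$-form $\vartheta$.

The box is \textit{adapted} to $c$ if $|c|$ does not meet $\ov\Delta\times\partial B'$. This is an open condition on $c$. It implies that each irreducible component of $|c|\cap B$ is a finite branched cover of $\Delta$. Every point of $|c|$ is the centre of arbitrarily small adapted boxes.

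Let $\chi\in C_c^\infty(\Delta)$ and let $h$ be a polynomial in $x$. The form $\xi=\chi(z)h(x)\,\vartheta\w d\ov z$, extended by zero, is smooth and $d''$-closed on $\T\setminus(\ov\Delta\times\partial B')$. By (F2), the function
$$f(c)=\int_c\xi$$
is holomorphic on the set of cycles to which $B$ is adapted. We call these functions the \textit{traces} of $B$.

\begin{lemm}\label{traces}
\begin{enumerate}
\item Let $B$ be adapted to $c$ and $c'$. All the traces of $B$ agree at $c$ and $c'$ if and only if $c^t$ and $c'^t$ agree in $B$. All the traces vanish at $c$ if and only if $c^t$ does not meet $B$.
\item For each trace $f$ there is a constant $C$ such that
$$|f_t|^2\leq C\,\vol\cdot\vol_{t\bar t}$$
along every family of cycles to which $B$ is adapted.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Horizontal components do not contribute to the traces. Conversely, choose a small disc in $\Delta$ over which $(|c|\cup|c'|)\cap B$ is a disjoint union of graphs $x=x_k(z)$. Let $m_k$ and $m'_k$ be their multiplicities in $c$ and $c'$, and let $\vartheta_k(z)\,dz$ be the restriction of $\vartheta$ to the $k$-th graph. Equality of the traces gives
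$$\sum_k(m_k-m'_k)\,h(x_k(z))\,\vartheta_k(z)=0$$
for all $h$ and $z$. Polynomials separate points, so $(m_k-m'_k)\vartheta_k=0$ for each $k$. Thus $m_k=m'_k$ on every transverse branch. The same argument with $c'=0$ proves the second assertion.

(2) By (\ref{dtheta}), we can write on $B$
$$d'\xi=(\beta\w\theta+\nu\kappa\,\Omega)\w d\ov z,$$
where $\beta$ is a bounded $(1,0)$-form and $\kappa$ is a bounded function. Subtracting a multiple of $\theta$, we may suppose that $\beta$ vanishes on vertical vectors. Then $F^\star(\beta\w\theta)=-\beta(N)\,d\zeta\w dt$. Also $|\partial(z\circ F)/\partial\zeta|^2$ is bounded by a constant times $|a|^2+|X|^2$. Hence
$$|f_t|\leq C_1\int_{S_t}\big(|N|+|\nu||w|\big)\big(|a|^2+|X|^2\big)^{1/2}d\lambda .$$
The Cauchy--Schwarz inequality and (\ref{levi}) give the estimate.
\end{proof}

\subsection{The locus of horizontal curves}

Horizontal curves may move. The next lemma shows that they cannot sweep out a transverse curve.

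\begin{lemm}\label{horizontal}
Assume that $M$ is compact, and let $R>0$. The volumes of the horizontal cycles of volume at most $R$ form a finite set. The union $W_R$ of the supports of these cycles is an analytic subset of $\T$ that contains no transverse curve.
\end{lemm}

\begin{proof}
The set $H\subset C_1(\T)$ of horizontal cycles is analytic. Indeed, cover the support of a given cycle by finitely many adapted boxes. By lemma~\ref{traces}, a nearby cycle is horizontal exactly when all the traces of these boxes vanish on it.

Along a disc in $H$ we have $a=0$, so $A_t=0$ by (\ref{levi}). Hence $\vol=A$ is locally constant on $H$. By (F1), the set $H_R=H\cap\{\vol\leq R\}$ is therefore compact and analytic, and $\vol$ takes finitely many values on it. The set $W_R$ is the image of the graph of $H_R$, so it is analytic by Remmert's proper mapping theorem.

Let $\gamma\subset W_R$ be an irreducible curve. Its preimage in the graph has an irreducible component that maps onto $\gamma$. We can thus find a holomorphic disc $t\mapsto(c_t,x_t)$ in the graph such that $x_t$ is a non-constant map to $\gamma$. Consider the surface $S$ of the family $(c_t)$. We have $a=0$, and $A$ is constant. So $P=0$ by (\ref{levi}), which means that $bX=0$. Since $F$ is finite on the general fibre and $a=0$, the vector $X$ is non-zero on a dense set. Hence $b=0$, and $F^\star\theta$ vanishes on $S$. Some curve of $S$ maps onto $\{(t,x_t)\}$, and so $\theta$ vanishes on $\gamma$.
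\end{proof}

\section{Calabi families of hyperk\"ahler manifolds}\label{calabi}

In this section $M$ is compact. The first two subsections hold for every $\nu\leq0$ and will be used again in section~\ref{qk}.

\subsection{Forgetting the horizontal components}

Let $Y\subset C_1(\T)$ be a closed analytic subset, with its reduced structure. We say that $Y$ \textit{has a gap} if there is $\varepsilon_0>0$ such that $V(\gamma)\geq\varepsilon_0$ for every transverse irreducible component $\gamma$ of every cycle of $Y$.

Write $c\sim c'$ if $c^t=c'^t$ and $\vol(c)=\vol(c')$. The classes are the fibres of the map $c\mapsto(\mu_c,\vol(c))$. By (F1), this map is continuous for the weak topology on measures, and it is proper. So $\sim$ is a proper equivalence relation on $Y$. In particular, every neighbourhood of a class contains a saturated open neighbourhood.

\begin{prop}\label{separation}
Assume that $Y$ has a gap. For every class $K\subset Y$ there are a saturated open neighbourhood $U$ of $K$ and finitely many boxes, adapted to all the cycles of $U$, whose traces are invariant and separate the classes in $U$.
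\end{prop}

\begin{proof}
The cycles of $K$ have a common transverse part $\gamma=\sum m_i\gamma_i$, possibly zero, and a common volume $v$. Put $R=v+1$.

By lemma~\ref{horizontal}, no $\gamma_i$ is contained in $W_R$. For each $i$, choose a box $B_i$ centred at a point of $\gamma_i$, adapted to $\gamma$, and with closure disjoint from $W_R$. The horizontal parts of the cycles of $K$ lie in $W_R$. So the boxes $B_i$ are adapted to every cycle of $K$, and hence to every cycle near $K$.

We claim that, for $c\in Y$ close enough to $K$, every transverse component of $c$ meets one of the $B_i$. Otherwise there are cycles $c_j\in Y$ converging to some $c\in K$, and transverse components $\Gamma_j$ of $c_j$ that miss all the boxes. By (F1), we may assume that $\Gamma_j$ converges to a cycle $\Gamma$, and then $|\Gamma|\subset|c|$. The gap gives $V(\Gamma)\geq\varepsilon_0$. So $\Gamma$ has a transverse component, which must be one of the $\gamma_i$. Then $|\Gamma|$ meets the open set $B_i$, and so does $\Gamma_j$ for large $j$. This contradiction proves the claim.

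By lemma~\ref{horizontal}, there is $\eta\in(0,1)$ such that two different volumes of horizontal cycles, taken in $[0,R]$ and including $0$, differ by more than $2\eta$. Choose a saturated open neighbourhood $U$ of $K$ on which the boxes are adapted, the claim holds, and $|\vol-v|<\eta$.

The traces are invariant by lemma~\ref{traces}. Suppose that they all agree at $c,c'\in U$. By the same lemma, $c^t$ and $c'^t$ agree in the boxes. By the claim, $c^t=c'^t$. The volumes of $c^h$ and $c'^h$ then differ by less than $2\eta$, so they are equal. Hence $c\sim c'$.
\end{proof}

Assume that $Y$ has a gap. By (F4), the quotient $Y/\!\sim$ is a complex space, and the quotient map is proper and holomorphic. Let
$$Y\stackrel{r}{\longrightarrow}\wh Y\longrightarrow Y/\!\sim$$
be its Stein factorisation. By lemma~\ref{horizontal}, the volume is locally constant on each set $\{c\in Y:c^t=\gamma\}$. So the fibres of $r$ are the connected components of these sets.

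The volume descends to a continuous exhaustion of $\wh Y$. The traces of proposition~\ref{separation} descend to local holomorphic functions on $\wh Y$ with finite common level sets. Since local rings are Noetherian, near each point of $\wh Y$ finitely many traces define a finite map to an open subset of some $\C^N$.

\subsection{Construction of strongly plurisubharmonic functions}

\begin{lemm}\label{descent}
A continuous function $u$ on an open subset of $\wh Y$ is plurisubharmonic as soon as $u\circ r$ is.
\end{lemm}

\begin{proof}
Let $j:\Delta\to\wh Y$ be a disc in this open set. After shrinking $\Delta$, a resolution of some irreducible component of $\Delta\times_{\wh Y}Y$ maps properly onto $\Delta$. This map has local sections outside a discrete set. There $j$ lifts locally to $Y$, so $u\circ j$ is subharmonic. By continuity it is subharmonic everywhere.
\end{proof}

\begin{prop}\label{strong}
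Assume that $Y$ has a gap. Let $u$ be a smooth function of the volume. Assume that for each $R$ there is $\eta_R>0$ such that $u_{t\bar t}\geq\eta_R\vol_{t\bar t}$ along all families of cycles of volume at most $R$. Then $\wh Y$ carries a continuous strongly plurisubharmonic function $\psi$ with $u\leq\psi\leq u+1$.
\end{prop}

\begin{proof}
The function $u$ is plurisubharmonic on $\wh Y$ by lemma~\ref{descent}. Fix $y\in\wh Y$. Choose a relatively compact neighbourhood $U$ of $y$, a bounded embedding $e:U\to\C^k$, and a proper finite map $f$ from $U$ to a ball of $\C^N$ whose components are traces. By lemmas~\ref{traces} and~\ref{descent}, the function $u-\eta|f|^2$ is plurisubharmonic on $U$ for some $\eta>0$.

The map $f$ need not be an immersion. To correct this, take a smooth real function $\chi$ with compact support in the ball and with $\chi(f(y))=1$, and put
$$\sigma=\chi(f)^2\,|e|^2 .$$
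Since $f$ is proper, $\sigma$ has compact support in $U$. Along every disc in $U$,
$$\sigma_{t\bar t}\ \geq\ \chi(f)^2|e_t|^2-C|\chi(f)|\,|e_t|\,|f_t|-C|f_t|^2\ \geq\ \frac12\chi(f)^2|e_t|^2-C'|f_t|^2,$$
with constants independent of the disc. Choose $\varepsilon>0$ with $\varepsilon C'\leq\eta$ and $\varepsilon\sigma\leq1$. Then $u+\varepsilon\sigma$ is plurisubharmonic on $\wh Y$, and strongly so on the open neighbourhood $\{\chi(f)\neq0\}$ of $y$.

Countably many such neighbourhoods cover $\wh Y$. With the corresponding functions $\varepsilon_j\sigma_j$, take
$$\psi=\sum_{j\geq1}2^{-j}(u+\varepsilon_j\sigma_j).$$
The series converges locally uniformly. All its terms are plurisubharmonic, and near each point one of them is strongly so.
\end{proof}

\begin{theo}\label{convex}
Let $M$ be compact with $\nu\leq0$, and let $Y\subset C_1(\T)$ be a closed analytic subset with a gap. Then $Y$ is holomorphically convex. The fibres of its Remmert reduction are the connected components of the sets $\{c\in Y:c^t=\gamma\}$.
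\end{theo}

\begin{proof}
Proposition~\ref{strong} with $u=\vol$ gives a strongly plurisubharmonic exhaustion of $\wh Y$. So $\wh Y$ is Stein by (F3). The map $r$ is proper and $r_\star\mathcal O_Y=\mathcal O_{\wh Y}$. Hence $Y$ is holomorphically convex, and $r$ is its Remmert reduction.
\end{proof}

\subsection{Holomorphic convexity of the $1$-cycle space}

\begin{theo}\label{hk}
Let $M$ be a compact quaternionic K\"ahler manifold with $s=0$, for example a compact hyperk\"ahler manifold. Then $C_1(\T)$, and each of its closed analytic subsets, is holomorphically convex, with the Remmert reduction described in theorem~\ref{convex}.
\end{theo}

\begin{proof}
For a transverse curve $\gamma$, formula (\ref{degree}) shows that $V(\gamma)=\delta(\gamma)$ is a positive integer multiple of $2\pi$. So the whole cycle space has a gap.
\end{proof}

Let $C_1^0(\T)$ be the irreducible component of the twistor lines. It has dimension $4n$, and its general member is a smooth rational curve. Every member is the special fibre of a one-parameter family with smooth rational general fibre, so all its components are rational. These facts hold for any $\nu$.

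\begin{coro}
Let $M$ be a compact hyperk\"ahler manifold. Then $C_1^0(\T)$ is a proper modification of a Stein space of dimension $4n$. A positive-dimensional fibre of the modification consists of one fixed section of the Calabi family together with moving rational curves in its fibres.
\end{coro}

\begin{proof}
A cycle of $C^0_1(\T)$ has degree one over $\PP^1$, so its transverse part is a section. By theorem~\ref{hk}, a cycle without horizontal components is a whole fibre of the reduction. Such cycles include all the smooth members.
\end{proof}

\section{Twistor spaces of negative quaternionic K\"ahler manifolds}\label{qk}

From now on $s<0$. We scale $g$ so that $\nu=-1$, which does not change the complex manifold $\T$.

\subsection{A bounded exhaustion of the $1$-cycle space}

\begin{theo}\label{bounded}
The function $u=-\vol^{-1/3}$ satisfies
$$u_{t\bar t}\geq\frac1{40}\,\vol^{-4/3}\,\vol_{t\bar t}$$
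along every family of cycles. In particular it is plurisubharmonic on $C_1(\T)$. If $M$ is compact, then $u$ is bounded and the sets $\{u\leq-\varepsilon\}$, $\varepsilon>0$, are compact.
\end{theo}

\begin{proof}
By proposition~\ref{main} and the Cauchy--Schwarz inequality in $\R^2$,
$$\Big(1+\frac1{\sqrt2}\Big)|A_t|\leq\sqrt{VQ}+\sqrt{AP/2}\leq\sqrt{\vol\cdot A_{t\bar t}} .$$
Since $\vol=2A+\delta$, this says that
$$\vol\cdot\vol_{t\bar t}\geq k\,|\vol_t|^2,\qquad k=\frac{3+2\sqrt2}{4}>1.45 .$$
Therefore
$$u_{t\bar t}=\frac13\vol^{-4/3}\Big(\vol_{t\bar t}-\frac43\,\frac{|\vol_t|^2}{\vol}\Big)\geq\frac13\Big(1-\frac4{3k}\Big)\vol^{-4/3}\vol_{t\bar t},$$
and the constant exceeds $1/40$. The last assertion follows from (F1).
\end{proof}

\begin{coro}\label{liouville}
Let $T$ be a connected complex manifold on which all negative continuous plurisubharmonic functions are constant, for example a quasi-projective manifold. In every analytic family of $1$-cycles of $\T$ parametrised by $T$, the transverse part is constant.
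\end{coro}

\begin{proof}
The volume is constant by theorem~\ref{bounded}. Along a disc of $T$, formula (\ref{levi}) then gives $N=0$. On a component of $S$ where $a\not\equiv0$, this means that $F$ has rank one, so that its image is a fixed curve. The other components of $S$ give horizontal curves. Hence $\mu_{c_t}$ is constant outside a discrete set, and by continuity it is constant on the disc.
\end{proof}

\subsection{Holomorphic convexity and hyperbolicity}

\begin{theo}\label{negative}
Let $M$ be compact with $s<0$. Let $Y\subset C_1(\T)$ be a closed analytic subset whose cycles have only components of geometric genus at most one, for example $Y=C^0_1(\T)$. Then $Y$ is holomorphically convex, with the Remmert reduction $\wh Y$ described in theorem~\ref{convex}. The Stein space $\wh Y$ is hyperconvex, Kobayashi hyperbolic and taut.
\end{theo}

\begin{proof}
\textit{Convexity.} Let $\gamma$ be a transverse curve whose normalisation $\tilde\gamma$ has genus at most one. Then $\theta$ gives a non-zero holomorphic section of $K_{\tilde\gamma}\otimes L$, so $\delta(\gamma)\geq0$. By (\ref{degree}) we have $V(\gamma)\geq A(\gamma)$, and hence $V(\gamma)\geq\vol(\gamma)/2\geq v_0/2$. So $Y$ has a gap, and theorem~\ref{convex} applies.

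By theorem~\ref{bounded} and lemma~\ref{descent}, the function $u=-\vol^{-1/3}$ shows that $\wh Y$ is hyperconvex. Proposition~\ref{strong} provides a \textit{bounded} strongly plurisubharmonic function $\psi$ on $\wh Y$.

\textit{Hyperbolicity.} We follow Sibony's argument \cite{Sib}, which also works on singular spaces. Let $y\in\wh Y$, and let $U$ be an arbitrarily small neighbourhood of $y$ with a closed embedding $e$ in a ball. Let $\chi$ be a cut-off function with compact support in this ball, equal to $1$ near $e(y)$. There are a neighbourhood $U'$ of $y$ and a constant $C$ such that, for all $y'\in U'$, the function
$$v=\chi(e)\log|e-e(y')|+C\psi$$
is plurisubharmonic on $\wh Y$. The first term is extended by zero outside $U$. We have $v\leq C_1$ on $\wh Y$ and $v\geq-C_1$ outside $U$, with $C_1>0$ independent of $y'$.

Let $j:\Delta\to\wh Y$ be a holomorphic map from the unit disc with $j(0)=y'$. Then $v\circ j-\log|t|$ is subharmonic off the origin and bounded above near it. The maximum principle gives $v(j(t))\leq\log|t|+C_1$. Hence
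\begin{equation}\label{landau}
j(0)\in U'\ \textrm{ and }\ |t|<\exp(-2C_1)\quad\Longrightarrow\quad j(t)\in U .
\end{equation}
This property, for all $y$ and $U$, is the standard criterion for Kobayashi hyperbolicity \cite[chapter 3]{Kob}.

\textit{Tautness.} Let $j_k:\Delta\to\wh Y$ be a sequence that is not compactly divergent. After extraction, there are points $t_k\to t_\infty\in\Delta$ such that $j_k(t_k)$ converges. By (\ref{landau}), the negative subharmonic functions $u\circ j_k$ are at most $-\varepsilon$ on a fixed disc around $t_\infty$, for some $\varepsilon>0$ and all large $k$. By the two-constants theorem, on each compact subset of $\Delta$ they are bounded above by a negative constant. So the $j_k$ send each compact subset of $\Delta$ into a fixed compact subset of $\wh Y$. They are equicontinuous for the Kobayashi distance, and Ascoli's theorem gives a convergent subsequence.
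\end{proof}

\begin{rema}\label{genus}
The genus is used only to obtain the gap. A transverse curve of genus at least two may have $\delta<0$. Our argument then does not prevent it from degenerating to a horizontal cycle, which the traces would not detect. Theorem~\ref{bounded} and corollary~\ref{liouville} hold in every genus.
\end{rema}

\subsection{The Schwarz lemma}

Here $M$ need not be compact or complete. Twistor lines have $\delta=4\pi$, so $\rho=\arctan\sqrt{A/4\pi}$ on their deformations. We write $t=x+iy$.

\begin{theo}\label{schwarz}
Let $(c_t)$ be an analytic family of cycles over the strip $\{|y|<\pi/2\}$, with $c_x=\pi^{-1}(m(x))$ for real $x$. Then
$$A(c_t)\leq4\pi\tan^2y\qquad\textrm{and}\qquad|m'(x)|\leq1 .$$
Suppose that $|m'(x_0)|=1$ for some $x_0$.
\begin{enumerate}
\item If $n=1$, then $M$ has constant curvature $-1$.
\item For any $n$, every plane in the quaternionic line of $m'(x_0)$ has sectional curvature $-1$.
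\end{enumerate}
If every unit tangent vector of $M$ occurs in this way, then $M$ is locally isometric to quaternionic hyperbolic space.
\end{theo}

\begin{proof}
\textit{The inequalities.} By theorem~\ref{angle}, $\rho(c_t)$ is subharmonic. It is bounded by $\pi/2$ and vanishes for $y=0$. The Phragm\'en--Lindel\"of principle on each half of the strip gives $\rho(c_t)\leq|y|$, which is the first inequality.

Near the real axis, the cycles form a smooth family of smooth rational curves. On the axis we have $X=0$, $w=0$ and $X'=m'(x)$. So (\ref{levi}) gives $A_{t\bar t}=2\pi|m'(x)|^2$. As $A$ is non-negative and vanishes on the axis, it follows that
$$A=4\pi|m'(x)|^2y^2+O(y^3),\qquad\rho=|m'(x)|\,|y|+o(y).$$
Hence $|m'(x)|\leq1$.

\textit{The equality case.} Suppose that $|m'(x_0)|=1$. On the upper half of the strip, $\rho-y$ is subharmonic and non-positive, and its normal derivative vanishes at $x_0$. By Hopf's lemma it vanishes identically. So for $y>0$,
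$$A=4\pi\tan^2y,\qquad V=\frac{4\pi}{\cos^2y},\qquad \frac{|A_t|}{V}=\tan y,$$
and by (\ref{defect}) both inequalities (\ref{cs}) are equalities.

We work over a small disc $\Delta$ around $x_0$, where $\theta$ has no zero on the curves $c_t$. The kernel of $F^\star\theta$ is then a holomorphic foliation transverse to the fibres of $p$. It gives a trivialisation $S=\PP^1\times\Delta$ in which $b=0$ and $N=aX'$.

Let $y>0$. Equality in the first inequality of (\ref{cs}) gives $|w|=|a|\tan y$. Equality in the second gives $|w|=|X|\,|X'|$, and shows that $|a|\,|X'|/|X|$ is constant on each fibre. So $|X|^2/|a|^2$ is constant on each fibre, and its value must be $A/V$. We obtain
$$|X|=|a|\sin y,\qquad|X'|=\frac1{\cos y}.$$
By the equality case of (\ref{omega}), $X'$ lies in the span of $I_2X$ and $I_3X$. Therefore $\pi\circ F$ is an immersion over $\{y>0\}$ whose tangent spaces are quaternionic lines, and
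$$F^\star\omega_h=\sin^2y\ F^\star\omega_v+\frac{dx\w dy}{\cos^2y}.$$

The form $\omega_v-\omega_h$ is closed, so $\varpi=\cos^2y\ F^\star\omega_v$ is closed. Since $\varpi$ is a multiple of $d\zeta\w d\ov\zeta$, it is the pull-back of an area form on $\PP^1$. On a fibre, (\ref{dtheta}) gives $d\theta=i\alpha_1\w\theta$ and $d\alpha_1=\varpi$. So the metric $|\theta|^2$ on the fibre has curvature form $\varpi$. Its constant multiple $g_0=\cos^2y\,|\theta|^2$ has $\varpi$ both as area form and as curvature form, and so it has curvature $1$. With $\sinh\tau=\tan y$, the metric induced by $\pi\circ F$ is
$$\tan^2y\ g_0+\frac{dx^2+dy^2}{\cos^2y}=d\tau^2+\cosh^2\tau\,dx^2+\sinh^2\tau\,g_0 .$$
This is the metric of curvature $-1$ in Fermi coordinates around a geodesic.

If $n=1$, an open subset of $M$ has curvature $-1$. Einstein metrics are real analytic, so all of $M$ has curvature $-1$.

If $n\geq2$, quaternionic submanifolds are totally geodesic \cite{Gray}. So all the planes in the quaternionic line of $X'$ have curvature $-1$ in $M$. Letting $t$ tend to $x_0$ gives (2). If (2) holds for every unit vector, then $M$ has constant quaternionic sectional curvature $-1$, and it is locally isometric to quaternionic hyperbolic space \cite{Ish}.
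\end{proof}

\begin{rema}
The bounds are attained. The twistor space of the hyperbolic ball $\{q\in\mathbb H:|q|<1\}$ is
$$\{[z,z']\in\PP(\C^2\oplus\C^2):|z'|<|z|\},$$
and the twistor line over $q$ is $\{z'=qz\}$. The lines $\{z'=\tanh(t/2)\,z\}$ lie in this domain for $|\im t|<\pi/2$. For real $t$ they are the twistor lines over a geodesic of unit speed. So $\rho=|\im t|$ along this family, which shows that theorem~\ref{angle} is optimal. Every unit vector of quaternionic hyperbolic space is tangent to a totally geodesic quaternionic copy of this ball. Equality is therefore attained in every direction, on this space and on all its smooth quotients.
\end{rema}

\backmatter
\end{document}
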